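# The method of moments and the reconstruction threshold for random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counts of small subgraphs are standard summaries of a network, but it has not been known how large the subgraphs must be before their counts determine the network itself. We answer this question for the uniform random graph on $n$ vertices by a method of moments. With probability tending to one, the smallest $k$ for which the $k$-vertex induced subgraphs determine the graph is $2\sqrt{\log_2 n}+\Theta(\log\log n)$, so the counting lower bound is asymptotically sharp. We also show that $n^{2+o(1)}$ counts suffice, which is optimal. For the related problem of recovering a vertex coloring, we locate the threshold up to an additive constant.

## 1. Introduction

Subgraph counts are used in statistics to fit network models and in computer science to compare and align graphs. In combinatorics they are the data of the reconstruction problem of Kelly (1957) and Ulam (1960). A basic question in all three settings is how much of a graph survives in the counts of its small subgraphs.

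The *$k$-deck* of a graph is the multiset of isomorphism types of its induced $k$-vertex subgraphs. It determines all smaller decks. An $n$-vertex graph is *reconstructible* from its $k$-deck if every $n$-vertex graph with the same $k$-deck is isomorphic to it. We study the uniform random graph $G(n,1/2)$. Throughout, $L=\log_2 n$, and "whp" means with probability tending to one.

Müller (1976) showed that $G(n,1/2)$ is whp reconstructible for $k\ge(1+\varepsilon)n/2$; see also Spinoza and West (2019). Farhadian (2018) reduced this to $3L$. The best bounds we know of in the literature are those of Demidovich, Panichkin and Zhukovskii (2023), who also report an unpublished bound $(2+\varepsilon)L$ of Pikhurko. They proved that $k\ge 2L+11$ suffices and, by counting decks, that $k\le2\sqrt L$ does not. For recovering a random vertex coloring, they left a similar gap between $\sqrt{2L}$ and $2L+8$. The logarithmic upper bounds rest on finding a subgraph that occurs only once. Near the lower bounds every small graph occurs many times, and the information lies in the fluctuations of the counts.

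Bickel, Chen and Levina (2011) treated pattern counts as moments in order to fit network models. They controlled the counts by enumerating the ways copies of a pattern can overlap. They used counts rooted at a hub as coordinates for the hub, and recovered the model by inverting a matrix of such coordinates. We apply this idea to identify the observed graph rather than the model behind it, using dense patterns whose size grows with $n$.

For colorings, the inversion works directly and gives the threshold up to an additive constant. For the graph itself, patterns glued at a hub from two halves leave half of the vertex pairs unused, which is too wasteful to reach the counting bound. We instead root the counts at pairs of vertices and replace inversion by an entropy argument. This gives the threshold $2\sqrt L+\Theta(\log L)$.

Several tools come from elsewhere. Signed counts are used as in Bubeck et al. (2016), and large families of rooted patterns serve as signatures in graph matching [Barak et al. (2018), Mao et al. (2022)]. Our norm bounds follow the trace method for graph matrices [Ahn, Medarametla and Potechin (2016)]. Lemma 2 adapts the argument of Marton (1986), and Lemma 3 is a robust relative of the edge isomorphism theorem of Whitney (1932). Sparse random seeds, and the reduction from arbitrary to typical competitors, also appear in Chen's (2026) work on reconstruction from neighborhoods.

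Section 2 introduces the patterns and bounds their joint moments. Section 3 states the two thresholds. Section 4 describes the subsampling and erasure scheme behind the main upper bound, and Section 5 lists what remains open. The longer proofs are in the Appendix.

## 2. The asymptotic behavior of signed moments

### 2.1. Notation and patterns

Let $V=\{1,\dots,n\}$, and let $E$ be the set of its $M=\binom n2$ pairs. A graph is a vector $G\in\{-1,1\}^E$, with $G_e=1$ for an edge. We always take $n$ large. We write $u\lesssim v$ if $u\le L^cv$ for an absolute constant $c$. Norms without subscripts are Euclidean or operator norms. Put $q=2\lceil L\rceil$ and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. By Markov's inequality,
$$\mathbb P(|X|>32\|X\|_q)\le n^{-10}.\tag{2.1}$$

The number of unlabeled graphs on $k$ vertices is $g_k=(1+o(1))2^{\binom k2}/k!$ [Harary and Palmer (1973)]. If $\alpha\in\{1,2\}$ and $k=\sqrt{2\alpha L}+\frac12\log_2L+\tau$ with $\tau=O(\log L)$, Stirling's formula gives
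$$\log_2 g_k=\alpha L+k(\tau-c_\alpha+o(1)),\tag{2.2}$$
where $c_1=1-\log_2 \mathrm e\approx-0.443$ and $c_2=\frac32-\log_2\mathrm e\approx0.057$.

**Definition 1** (Separated families). A family $\mathcal F$ of graphs on $\{1,\dots,m\}$, $m\ge 62$, each with $d$ edges, is *separated* if:

(i) every member stays connected when at most 60 vertices are deleted;

(ii) whenever $R,R'\in\mathcal F$ and a permutation $\varphi$ are such that $\varphi(R)$ and $R'$ differ only inside a set of at most 60 vertices, $R=R'$ and $\varphi$ is the identity.

Condition (i) forces all degrees to exceed 60.

**Proposition 1.** *For large $m$ there is a separated family $\mathcal F$ with at least $2^{\binom m2}/(m!\,m^{67})$ members, none containing the edge $\{1,2\}$, such that the family $\mathcal F^+$ obtained by adding this edge to every member is also separated.*

Fix a separated family and let $N=|\mathcal F|$. A *copy* $\phi$ consists of a *type* $R\in\mathcal F$ and an injection $\{1,\dots,m\}\to V$. It has a vertex set $V_\phi$ and an edge set $E_\phi$, and we write $\phi\ni e$ for $e\in E_\phi$. By (ii), distinct copies have distinct edge sets.

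Let $\chi_\phi(G)=\prod_{e\in E_\phi}G_e$. The *signed count* of $R$ is the sum of $\chi_\phi$ over the copies of type $R$. It is determined by the $m$-deck.

Let $\kappa^{-2}=N(n)_md/M$ be the number of copies $\phi\ni e$ for a fixed $e$, where $(n)_m$ is the falling factorial. Then $\kappa^2n^m\le n^2/N$. Let $x_\phi\in\mathbb R^{\mathcal F}$ have entry $\kappa\chi_\phi$ at the type of $\phi$ and zeros elsewhere. For $B\subset E$, define
$$y_B=\sum_{\phi:\,B\subset E_\phi}x_\phi,\qquad y=y_\emptyset,\qquad z_e=y_{\{e\}}.$$
Thus $y$ lists the rescaled signed counts, and $z_e$ lists those rooted at the pair $e$. For counts rooted at a vertex, let $F$ be the $n\times N$ matrix whose $(v,R)$ entry is the sum of $\chi_\phi$ over the copies of type $R$ that send $1$ to $v$.

### 2.2. Moment bounds

**Theorem 1.** *Let $G$ be uniform, $m\le3\sqrt L$ and $n\le N\le n^3$. Then*
$$\big\|\,\|FF^{\mathsf T}-N(n-1)_{m-1}I\|\,\big\|_q\lesssim n^m\sqrt{N/n}.\tag{2.3}$$
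*Suppose further that $N\ge n^2$, and let $c(\phi,\psi)\in[-1,1]$ be nonrandom, and symmetric in (b) and (c). Then each of the following quantities $X$ satisfies $\|X\|_q\lesssim n/\sqrt N$:*

*(a) the sum $\sum_{\phi\ne\psi,\ \phi\ni e}c(\phi,\psi)\langle x_\phi,x_\psi\rangle$, for fixed $e$;*

*(b) the norm of the $M\times M$ matrix with $(e,f)$ entry $\sum_{\phi\ne\psi,\ \phi\ni e,\ \psi\ni f}c(\phi,\psi)\langle x_\phi,x_\psi\rangle$;*

*(c) the norm of $\sum_{|V_\phi\cap V_\psi|\ge3}c(\phi,\psi)x_\phi x_\psi^{\mathsf T}$.*

**Remarks.** (1) Once $N$ is well above $n^2$, part (b) makes the vectors $z_e$ nearly orthonormal. They serve as coordinates for the pairs of vertices.

(2) Part (c) will show that these coordinates are insensitive, in any fixed direction, to subsampling the vertices.

## 3. Moments and identifiability

### 3.1. Vertex colorings

Here $G$ is known and its vertices carry one of $r$ colors. A coloring is *determined* by its colored $k$-deck if no other coloring of $G$ has the same colored $k$-deck.

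**Theorem 2.** *Fix $r\ge2$, and let $k_1=\sqrt{2L}+\frac12\log_2L$.*

*(a) If $k\le k_1-\log_2r-1$, then for any $G$, a uniformly random coloring is whp not determined.*

*(b) If $k_1\le k\le n$, then whp every coloring of $G(n,1/2)$ is determined.*

*Proof.* For (a), take the largest such $k$. By (2.2) there are at most $r^kg_k\le n2^{-k/2}$ colored isomorphism types, and each multiplicity takes at most $n^k$ values. So there are $2^{o(n)}$ decks for $r^n$ colorings.

For (b), take $m=\lceil k_1\rceil$. Proposition 1 and (2.2) give a separated family with $N=\lceil n2^{m/4}\rceil$. By (2.1) and (2.3), $FF^{\mathsf T}$ is whp invertible. If $u$ is the indicator vector of a color class, the colored $m$-deck determines $F^{\mathsf T}u$, and hence $u$. ∎

### 3.2. The unknown graph

Our main result is the following.

**Theorem 3.** *There is an absolute constant $K$ such that the following hold for $G=G(n,1/2)$.*

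*(a) If $k\le2\sqrt L+\frac12\log_2L$, then whp $G$ is not reconstructible from its $k$-deck.*

*(b) If $2\sqrt L+K\log_2L\le k\le n$, then whp $G$ is reconstructible from its $k$-deck.*

*(c) There is a list of $n^{2+o(1)}$ patterns on $\lceil2\sqrt L+K\log_2L\rceil$ vertices, depending only on $n$, such that whp every $n$-vertex graph with the same signed counts of these patterns as $G$ is isomorphic to $G$.*

**Remarks.** (1) Part (a) is the counting argument of Demidovich, Panichkin and Zhukovskii (2023), with the second-order term retained. The substance of the theorem is (c), which implies (b).

(2) A signed count on $m$ vertices takes at most $2n^m+1$ values. Hence the exponent 2 in (c) cannot be lowered.

## 4. Subsampling and erasure

Let $A$ be a large absolute constant, and set
$$\gamma=L^{-A},\qquad\beta=\gamma^2,\qquad\epsilon=\gamma^4,\qquad K=80A+1,$$
$$m=\lceil2\sqrt L+K\log_2L\rceil,\qquad N=\lceil n^2\epsilon^{-20m}\rceil .$$
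The exponents hidden in $\lesssim$ will never depend on $A$. Proposition 1 and (2.2) provide families $\mathcal F,\mathcal F^+$ of size $N$. Note that $N=n^{2+o(1)}$, $d\le5L$ and $n/\sqrt N\le\epsilon^{10m}$. All notation refers to $\mathcal F$, except that $y^+$ is the vector $y$ for $\mathcal F^+$.

A *seed* $S$ contains each vertex independently with probability $\epsilon$. Let $a_v=1(v\in S)/\epsilon$, and let $E_S$ be the set of pairs meeting $S$. Define
$$z_e^S=\sum_{\phi\ni e}x_\phi\prod_{v\in V_\phi\setminus e}a_v=z_e+\sum_{\emptyset\ne T\subset V\setminus e}z_{e,T}\prod_{v\in T}(a_v-1),\tag{4.1}$$
where $z_{e,T}$ is the sum of $x_\phi$ over the copies $\phi\ni e$ with $T\subset V_\phi$. The vector $G_ez_e^S(G)$ depends only on the restriction of $G$ to $E_S$.

An *erased set* $\mathcal E$ contains each pair independently with probability $\beta$. Let $\xi_f=1(f\notin\mathcal E)/(1-\beta)-1$, and define
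$$y^{\mathcal E}=\sum_\phi x_\phi\prod_{f\in E_\phi}(1+\xi_f)=\sum_By_B\prod_{f\in B}\xi_f.\tag{4.2}$$
This vector depends only on $G$ outside $\mathcal E$.

Finally, let $Y=(d^{-|B|/2}y_B)_{B\subset E}$, and let $G^e$ be $G$ with the pair $e$ flipped. Let $\Lambda(G)$ be the norm of the matrix with rows $\frac12(Y(G)-Y(G^e))$, maximized over the two families. The matrix with rows $z_e$ is a submatrix, so its norm is at most $\Lambda(G)$. We call $G$ *stable outside $S$* if $\mathbb E\Lambda(G')^2\le L^2$ for every $j$, where $G'$ is obtained by resampling a uniformly random set of $j$ pairs of $E\setminus E_S$.

**Definition 2** (Typical graphs). A graph $G$ is *typical* if:

(T1) it is stable outside $\emptyset$, so that in particular $\Lambda(G)\le L$;

(T2) $|\langle z_e,z_f\rangle-1(e=f)|\le\epsilon^m$ for all $e,f$;

(T3) $\sum_e\sum_{\emptyset\ne T\subset V\setminus e}\epsilon^{-3|T|}\langle z_{e,T},w\rangle^2\le\epsilon^{6m}\|w\|^2$ for all $w$;

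(T4) with probability at least $1-1/n$ over independent $S$ and $\mathcal E$, for all $e$,
$$|\langle z_e^S,y\rangle-1|\le0.01,\qquad|\langle z_e^S,y^{\mathcal E}\rangle-1(e\notin\mathcal E)|\le0.01,\qquad\|z_e^S\|\le\epsilon^{-m};$$

(T5) with probability at least $1-1/n$ over independent seeds $S_1,S_2$, it is stable outside $S_1\cup S_2$.

These properties are invariant under isomorphism.

**Proposition 2.** *The graph $G(n,1/2)$ is whp typical.*

Two nonisomorphic typical graphs are *rivals* if they have the same $y$ and the same $y^+$.

**Theorem 4.** *At most $2^M/n$ graphs on $V$ have a rival.*

The proof compares a graph $H$ with its nearest rival $G$. From a seed of $H$ and a partly erased $G$, one can read off every bit $H_e$, apart from a few errors, unless $z_e(H)$ resembles $z_f(G)$ for an erased $f$. If many pairs $e$ resemble no $f$ at all, then $H$ can be compressed, which is impossible for most graphs. Otherwise the resemblance defines a bijection of pairs. We show that this bijection nearly comes from a permutation of vertices, which produces a nearer rival.

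## 5. Discussion

### 5.1. The second-order term

Theorem 3 gives the order of the second term but not its constant. The loss comes from the factor $\epsilon^{-m}$ paid for subsampling, which is absent from Theorem 2. We do not know whether the threshold is $2\sqrt L+\frac12\log_2L+O(1)$.

### 5.2. Computation and other densities

Theorem 2 recovers the coloring by solving a linear system, whereas Theorem 3 proves only uniqueness. Whether the graph can be recovered in polynomial time at the threshold remains open. We have also treated only edge probability $1/2$. Other densities would require changes to both the moment bounds and the coding argument.

## Appendix: Additional lemmas and proofs

**Proof of Proposition 1.** We construct $\mathcal F$ with 64 in place of 60 in Definition 1. This also covers $\mathcal F^+$, since the added edge and its image under $\varphi$ involve at most four vertices.

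Let $R$ be a uniform graph on $\{1,\dots,m\}$. With probability $1-o(1)$, any two vertices have more than 64 common neighbors, which gives (i).

A permutation $\varphi$ moving $j\ge2$ vertices moves at least $j(m-2)/2$ pairs. So the $\mathbb F_2$-linear map $R\mapsto\varphi(R)\triangle R$ has rank at least $j(m-2)/4$. The probability that (ii) fails with $R'=R$ is therefore at most
$$\sum_{j\ge2}m^{j+64}\,2^{\binom{64}2}\,2^{-j(m-2)/4}=o(1).$$
Hence, for some $d$, at least $2^{\binom m2}/(3m^2)$ graphs with $d$ edges omit $\{1,2\}$ and have both properties. Each violates (ii) with at most $m!\,m^{64}2^{\binom{64}2}$ others, so greedy selection gives the family. ∎

A sequence of $2q$ copies is *even* if each pair lies in an even number of their edge sets. For uniform $G$, the product of the corresponding $\chi_\phi$ has mean 1 if the sequence is even, and 0 otherwise. In an even sequence, a vertex is *crowded* if it occurs at three or more indices. An index is *defective* if its copy has more than 60 crowded vertices.

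**Lemma 1.** *Under the assumptions of Theorem 1, the nondefective indices of an even sequence split into pairs carrying equal copies. Given the set of $s$ defective indices and the nondefective copies, there are at most $n^{s(m/2-6)}$ choices for the defective copies.*

*Proof.* Let $\phi_i$ be nondefective, with set of crowded vertices $C$. Each $v\in V_{\phi_i}\setminus C$ occurs at exactly one other index, and by parity the two copies have the same edges at $v$. By (i), this other index $j$ is the same for all such $v$.

Every vertex of $C$ has a neighbor outside $C$, so $V_{\phi_i}=V_{\phi_j}$, and the two edge sets differ only inside $C$. By (ii), $\phi_i=\phi_j$. The index $j$ is also nondefective, and its partner is $i$.

Call a vertex *new* if it lies in no nondefective copy. A new vertex occurs at two or more defective indices, and at three or more if it is crowded. Give each occurrence of a new vertex weight $1/3$ if the vertex is crowded, and $1/2$ otherwise. Each defective copy then carries weight at most $m/2-10$, so there are at most $s(m/2-10)$ new vertices.

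There are $N^s\le n^{3s}$ choices of types. Each of the $sm$ vertex slots either starts a new vertex or repeats another slot, which gives at most $(2qm+1)^{sm}\le n^s$ possibilities. Multiplying by the number of choices of new vertices gives the bound. ∎

**Proof of Theorem 1.** Consider even sequences $(\phi_1,\psi_1,\dots,\phi_q,\psi_q)$ in which $\phi_i$ and $\psi_i$ have the same type. For $h=1,2,3$, let $W_h$ count those with $|V_{\psi_i}\cap V_{\phi_{i+1}}|\ge h$ for all $i$ modulo $q$. For $h=1,2$ we also require $\phi_i\ne\psi_i$. Let $W_0$ count those with $\phi_i\ne\psi_i$ and $\phi_i\ni e$ for all $i$. We claim that
$$W_3^{1/q}\lesssim n^m,\qquad W_h^{1/q}\lesssim n^m\sqrt{N/n^h}\ \ (h=1,2;\ N\ge n^h),\qquad W_0^{1/q}\lesssim n^m\sqrt N/n.\tag{A.1}$$

Fix the $s$ defective indices and the pairing of the others into $q'=q-s/2$ pairs. This can be done in at most $(8q)^q$ ways. The type constraints between nondefective indices join the pairs into $a$ classes, so there are at most $N^a$ choices of their types.

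If $\phi_i\ne\psi_i$ is required, a class consisting of a single pair must be joined by a type constraint to a defective index. There are at most $s$ such classes, so in that case $a\le q/2+s$.

For $W_h$ with $h\ge1$, the overlap constraints between nondefective indices join the pairs into $b$ classes. Form the bipartite multigraph whose vertices are the $a+b$ classes and whose edges are the $q'$ pairs. The constraints of the two kinds form a cycle on the $2q$ indices, and deleting the defective indices leaves at most $s+1$ components. So the multigraph has at most $s+1$ components, and $q'-b\ge a-s-1$.

At most $m^{2h}n^{m-h}$ injections meet a given $m$-set in $h$ or more vertices. Choosing the injections along a spanning tree of each overlap class, and then using Lemma 1, we bound the number of sequences by
$$N^a\,n^{mq'}\,(m^{2h}n^{-h})^{q'-b}\,n^{s(m/2-6)}\le m^{6q}\,n^{mq+3}\,(N/n^h)^a\,n^{-3s}.$$
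For $h=3$, use $N\le n^3$. For $h\le2$, use $a\le q/2+s$ and $1\le N/n^h\le n^2$. Since $n^{3/q}=O(1)$, the first two bounds in (A.1) follow.

For $W_0$, at least $(q-s)/2$ of the pairs carry a copy containing $e$. The number of sequences is thus at most
$$N^{q/2+s}\,n^{mq'}\,(m^2n^{-2})^{(q-s)/2}\,n^{s(m/2-6)}\le m^q\,n^{mq}\,(\sqrt N/n)^q .$$
This proves (A.1).

Now expand the $q$th moment in (a), and the expected trace of the $q$th power of each symmetric matrix. The matrix in (2.3) consists of the terms of $FF^{\mathsf T}$ with $\phi\ne\psi$, and gives at most $W_1$. Parts (a), (b) and (c) give at most $\kappa^{2q}W_0$, $\kappa^{2q}d^qW_2$ and $\kappa^{2q}W_3$, respectively. The theorem follows from $\kappa^2n^m\le n^2/N$. ∎

**Proof of Proposition 2.** Write $Y=\sum_\phi Y_\phi$, where block $B$ of $Y_\phi$ is $d^{-|B|/2}1(B\subset E_\phi)x_\phi$. Then
$$\langle Y_\phi,Y_\psi\rangle=(1+1/d)^{|E_\phi\cap E_\psi|}\langle x_\phi,x_\psi\rangle,\tag{A.2}$$
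and the coefficient is less than 3.

The rows defining $\Lambda$ are $\sum_{\phi\ni e}Y_\phi$. In their Gram matrix, the terms with $\phi=\psi$ form a nonnegative symmetric matrix with row sums at most $3d$. Theorem 1(b) bounds the remaining terms. The same holds for $\mathcal F^+$, so $\|\Lambda^2\|_q=O(L)$.

For fixed $S$ and $j$, the resampled graph $G'$ is uniform. By Jensen's inequality and (2.1), $\mathbb E[\Lambda(G')^2\mid G]\le L^2$ except with probability $n^{-10}$. A union bound over $j$ gives (T1). Averaging over $S_1,S_2$ and applying Markov's inequality gives (T5).

In $\langle z_e,z_f\rangle$, the terms with $\phi=\psi$ contribute 1 if $e=f$, and at most $m/(n-2)$ otherwise. Since $\epsilon^m=n^{-o(1)}$, Theorem 1(b) and (2.1) give (T2).

The quadratic form in (T3) has matrix
$$\sum_{\phi,\psi}|E_\phi\cap E_\psi|\,\big((1+\epsilon^{-3})^{|V_\phi\cap V_\psi|-2}-1\big)\,x_\phi x_\psi^{\mathsf T}.$$
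Its coefficients vanish unless $|V_\phi\cap V_\psi|\ge3$, and they are at most $d2^m\epsilon^{-3m}$. Theorem 1(c) gives (T3).

For (T4), first fix $S$ and $\mathcal E$. In each of $\langle z_e^S,y\rangle$, $\langle z_e^S,y^{\mathcal E}\rangle$ and $\|z_e^S\|^2$, the coefficients of $\langle x_\phi,x_\psi\rangle$ are at most $3\epsilon^{-2m}$. By Theorem 1(a), the terms with $\phi\ne\psi$ sum to $o(1)$, except with probability $n^{-10}$.

The terms with $\phi=\psi$ do not depend on $G$. In $\|z_e^S\|^2$ they sum to at most $\epsilon^{-2(m-2)}$. By Chernoff's bound, except with probability $n^{-10}$, we have $|S|=\epsilon n(1+O(n^{-1/3}))$, and every vertex is joined to $S$ by at most $2\beta\epsilon n$ erased pairs. On this event, the terms with $\phi=\psi$ in $\langle z_e^S,y\rangle$ sum to
$$\frac{(|S\setminus e|)_{m-2}}{\epsilon^{m-2}(n-2)_{m-2}}=1+o(1).$$
In a random copy through $e$ with its other vertices in $S$, each edge other than $e$ is erased with probability at most $3\beta$. As $d\beta\to0$, the corresponding sum in $\langle z_e^S,y^{\mathcal E}\rangle$ is $1(e\notin\mathcal E)+o(1)$. A union bound over $e$ and Markov's inequality give (T4). ∎

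We use three standard facts about the uniform measure on the cube [see O'Donnell (2014)]. The first is Parseval's identity. The second is the Poincaré inequality $\operatorname{Var}\Psi\le\frac14\sum_e\mathbb E(\Psi(\omega)-\Psi(\omega^e))^2$. The third is Bonami's inequality
$$\Big\|\sum_Tc_T\prod_{v\in T}\omega_v\Big\|_q^2\le\sum_T(q-1)^{|T|}c_T^2 .$$
Entropy, denoted by $\operatorname{Ent}$, is measured in bits.

**Lemma 2.** *Let $X\in\{-1,1\}^J$ and $\Theta$ be discrete random variables with $\operatorname{Ent}(X\mid\Theta)\ge|J|-I$, where $I\ge1$. For each value $\theta$ of $\Theta$, let $P_\theta$ be a vector-valued function on the cube, and let $\bar P(\theta)^2$ be the average of $\|P_\theta\|^2$ over the cube. Let $\lambda_\theta(\omega)$ be the norm of the matrix with rows $\frac12(P_\theta(\omega)-P_\theta(\omega^e))$, $e\in J$.*

*Let $X^{(j)}$ be $X$ with a uniformly random set of $j$ coordinates resampled uniformly. If $\mathbb E\lambda_\Theta(X^{(j)})^2\le\lambda^2$ for all $j$, then*
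$$\big|\mathbb E\|P_\Theta(X)\|-\mathbb E\bar P(\Theta)\big|\le4\lambda\sqrt{I(1+\ln|J|)}.$$

*Proof.* Put $\Psi=\|P_\Theta\|$. Pairing with the unit vector in the direction of $P_\Theta(\omega)$ shows that
$$\sum_e(\Psi(\omega)-\Psi(\omega^e))_+^2\le4\lambda_\Theta(\omega)^2.\tag{A.3}$$
Let $X'$ be uniform and independent of $(X,\Theta)$. The Poincaré inequality and (A.3) give $|\mathbb E\Psi(X')-\mathbb E\bar P(\Theta)|\le\sqrt2\lambda$.

Take an independent random ordering $e_1,e_2,\dots$ of $J$, and realize $X^{(j)}$ by replacing the coordinates $e_1,\dots,e_j$ of $X$ with those of $X'$. Let $\delta_j$ be half the change in $\Psi(X^{(j)})$ when coordinate $e_j$ goes from $-1$ to $1$. Let $u_j$ be the conditional mean of $X_{e_j}$ given $\Theta$, the ordering and $X_{e_{j+1}},X_{e_{j+2}},\dots$. Then
$$\mathbb E\Psi(X^{(j-1)})-\mathbb E\Psi(X^{(j)})=\mathbb E[u_j\delta_j].$$
The chain rule and Pinsker's inequality give $\sum_j\mathbb Eu_j^2\le2I$.

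Since $X'_{e_j}$ is an independent fair sign,
$$\mathbb E\delta_j^2=\tfrac12\mathbb E\big(\Psi(X^{(j)})-\Psi((X^{(j)})^{e_j})\big)_+^2 .$$
Given $\Theta$, $X^{(j)}$ and the set $\{e_1,\dots,e_j\}$, the coordinate $e_j$ is uniform on that set. So (A.3) gives $\mathbb E\delta_j^2\le2\lambda^2/j$. Summing over $j$ and applying the Cauchy–Schwarz inequality completes the proof. ∎

Given a bijection $\mu$ of $E$ and signs $\sigma\in\{-1,1\}^E$, call a copy $\phi$ *preserved* if $\mu(E_\phi)$ is the edge set of a copy of the same type and $\prod_{e\in E_\phi}\sigma_e=1$. Let $p$ and $p^+$ be the fractions of unpreserved copies for $\mathcal F$ and $\mathcal F^+$.

**Lemma 3.** *There is a permutation $\pi$ of $V$ such that $\mu(e)=\pi(e)$ and $\sigma_e=1$ for all but $10^4m^2(p+p^+)M$ pairs $e$.*

*Proof.* Let $\alpha=1/(100m)$. We may assume $p+p^+\le\alpha^2$, since otherwise the claim is trivial.

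Choose $R\in\mathcal F$ and an injection uniformly, and let $e$ be the image of $\{1,2\}$. If the resulting copies of $R$ and of $R+\{1,2\}$ are both preserved, then $\sigma_e=1$. As $e$ is uniform, at most $(p+p^+)M$ pairs have $\sigma_e=-1$.

From now on we use only $\mathcal F$. A vertex is *good* if at most a fraction $\alpha$ of the copies containing it are unpreserved. A pair $e$ is *good* if at most half of the copies $\phi\ni e$ are unpreserved. At most $pn/\alpha\le\alpha n$ vertices and at most $2pM$ pairs are not good.

Take a uniform copy containing a good vertex $v$, and consider two disjoint edges of it. One of them avoids $v$ and, given the other, is uniform over at least $\binom{n-3}2$ pairs. So their $\mu$-images meet with probability $O(1/n)$. Hence, with probability at least $1-2\alpha$, the copy is preserved and all disjoint edges have disjoint images.

On this event the image has as many adjacent pairs of edges as the copy, so adjacent edges have adjacent images. The edges at $v$ number at least four, so their images have a common vertex.

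The far ends of three specified edges at $v$ form a uniform triple of distinct vertices. Fixing two of them suitably, we find a vertex $\pi(v)$ that lies in $\mu(\{v,u\})$ for all but $2\alpha n$ vertices $u$. The map $\pi$ is injective on good vertices, since otherwise $\mu$ would send more than $n$ pairs into one star. Extend it to a permutation.

Now let $e$ be a good pair with good ends, and take a uniform copy $\phi\ni e$. Each vertex $v\in V_\phi\setminus e$ is good except with probability $2\alpha$. Each $v\in V_\phi$ has a neighbor $u\in V_\phi\setminus e$, specified by its position in the pattern. If $v$ is good, then $\pi(v)\in\mu(\{v,u\})$ except with probability $3\alpha$.

So with probability at least $\frac12-5\alpha m>0.4$, the copy is preserved and the vertex set of its image contains $\pi(V_\phi)$. These two sets are then equal, and $\mu(e)\subset\pi(V_\phi)$. But a fixed vertex outside $\pi(e)$ lies in $\pi(V_\phi)$ with probability at most $m/(n-2)$. Therefore $\mu(e)=\pi(e)$.

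In all, at most $(p+p^+)M+2pM+pn^2/\alpha$ pairs are exceptional. ∎

**Proof of Theorem 4.** Let $\mathcal B_t$ be the set of graphs $H$ whose nearest rival is at Hamming distance $t$. For each such $H$, fix a nearest rival $G$, and let $\Delta$ be the set of $t$ pairs on which they differ. It suffices to show that $|\mathcal B_t|\le n^{-3}2^M$ for every $t$. Suppose this fails for some $t$.

We first note that
$$t>1/(4\epsilon).\tag{A.4}$$
Otherwise a seed has $E_S\cap\Delta=\emptyset$ with probability at least $1/2$, and some such seed satisfies the first inequality in (T4) for both graphs. For $e\in\Delta$ we would then have $z_e^S(G)=-z_e^S(H)$. This is impossible, since both vectors have inner product close to 1 with $y(G)=y(H)$.

*Step 1: the rooted counts are close.* Let $H$ be uniform on $\mathcal B_t$. Apply Lemma 2 with $X=H$, $\Theta=\Delta$ and $P_\Delta(\omega)=Y(\omega)-Y(\omega^\Delta)$, where $\omega^\Delta$ is $\omega$ flipped on $\Delta$.

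We may take $I=3L+2tL$. We have $\lambda_\Delta(\omega)\le\Lambda(\omega)+\Lambda(\omega^\Delta)$, and resampling $H$ also resamples $H^\Delta=G$. So (T1) allows $\lambda=2L$. By Parseval's identity and (A.2),
$$\bar P(\Delta)^2=4\sum_{\phi:\ |E_\phi\cap\Delta|\text{ odd}}\|Y_\phi\|^2\le12t .$$
By Markov's inequality, at least half of the graphs in $\mathcal B_t$ satisfy
$$\|Y(G)-Y(H)\|^2\lesssim t.\tag{A.5}$$
We keep only these.

Define
$$O(e,f)=\langle z_e(H),z_f(G)\rangle,\qquad D(e,f)=\langle z_e(H),z_f(G)-z_f(H)\rangle,$$
and let $O'(e,f)=1(e=f)+D(e,f)$. By (T2), $O'$ and $O$ differ entrywise by at most $\epsilon^m$. By (T1), every row of $O'$ has norm at most $5L$. By (T1) and (A.5), $\sum_{e,f}D(e,f)^2\lesssim t$. Hence the set $\mathcal I$ of rows of $D$ with norm greater than $L^{-2}$ has $|\mathcal I|\lesssim t$.

Say that $e$ is *matched* to $f$, and write $\mu(e)=f$, if $O(e,f)\ge0.8$. By (T2), the squares of any two entries in a row or column of $O$ sum to at most $1+o(1)$. So $\mu$ is a partial bijection, and in a matched row all other entries have modulus at most $0.61$. Every $e\notin\mathcal I$ is matched to itself. In particular, the set $U$ of unmatched columns lies in $\mathcal I$.

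*Step 2: almost all pairs are matched.* We show that at most $n^{-4}2^M$ of the graphs $H$ have $|U|>\gamma t$. Fix such an $H$, take independent $S$ and $\mathcal E$, and put
$$h_e=\langle z_e^S(H),y^{\mathcal E}(G)\rangle,\qquad w=y^{\mathcal E}(G)-y^{\mathcal E}(H).$$
Expand $w$ by (4.2). The term $B=\emptyset$ vanishes because $G$ and $H$ are rivals. Let $w_2$ be the sum of the terms with $|B|\ge2$. The $\xi_f$ are independent, with mean 0 and variance at most $2\beta\le1/d$. So (A.5) gives $\mathbb E\|w\|^2\lesssim t$ and $\mathbb E\|w_2\|^2\lesssim\beta^2t$.

We can write
$$h_e=\langle z_e^S(H),y^{\mathcal E}(H)\rangle+\sum_f\xi_fD(e,f)+\eta_e,$$
where
$$\eta_e=\langle z_e(H),w_2\rangle+\langle z_e^S(H)-z_e(H),w\rangle .$$
The vector $w$ is independent of $S$. By (T1), (4.1) and (T3),
$$\mathbb E\sum_e\eta_e^2\le2L^2\,\mathbb E\|w_2\|^2+2\epsilon^{6m}\,\mathbb E\|w\|^2\lesssim\beta^2t.\tag{A.6}$$
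On the event in (T4), $h_e$ is within $0.01+2\beta$ of $1+\sum_f\xi_fO'(e,f)+\eta_e$.

Call $f$ *significant* for $e$ if $|O'(e,f)|>L^{-2}$. Each $e$ has at most $25L^6$ significant pairs, and each $e\notin\mathcal I$ has exactly one. The insignificant terms of $\sum_f\xi_fO'(e,f)$ are bounded by $L^{-2}$ and have total variance at most $50\beta L^2\le L^{-2}$. By Bernstein's inequality, their sum exceeds $0.01$ in modulus with probability $\exp(-\Omega(L^2))$. The significant terms with $f\notin\mathcal E$ contribute $o(1)$. So whp, for all $e$,
$$\Big|h_e-1+\sum_{f\in\mathcal E\text{ significant for }e}O(e,f)-\eta_e\Big|\le0.03.\tag{A.7}$$

Call $e$ *spoiled* if $|\eta_e|>0.02$, or if two of its significant pairs are erased. By (A.6) and the bound on $|\mathcal I|$, the expected number of spoiled pairs is $\lesssim\beta^2t$.

If (A.7) holds and $e$ is not spoiled, then $h_e$ is within $0.05$ either of 1 or of $1-O(e,f)$ for some $f\in\mathcal E$. Since $O(e,f)\le1+o(1)$, one of the following holds:

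- $h_e>0.1$;
- $|h_e|\le0.1$, the pair $e$ is matched, and $\mu(e)\in\mathcal E$.

Let $\mathcal E'=\mathcal E\setminus E_S$. Given $S$ and $\mathcal E$, we encode $H$ by four items:

1. the values of $G$ outside $\mathcal E'$;
2. the set $\Delta\cap E_S$;
3. the spoiled pairs and their values in $H$;
4. the bits $H_e$ for the unspoiled $e\notin E_S$ with $|h_e|\le0.1$.

Items 1 and 2 give $H$ on $E_S$, and hence all the numbers $H_eh_e$. For an unspoiled $e$ with $|h_e|>0.1$, the sign of $H_eh_e$ is $H_e$. So the four items determine $H$.

For a pair $e$ in item 4, either $\mu(e)\in\mathcal E'\setminus U$ or $\mu(e)\in E_S$. In the second case $\mu(e)\ne e$, so $\mu(e)\in\mathcal I$. Thus item 4 has at most
$$|\mathcal E'|-|\mathcal E\cap U|+2|\mathcal I\cap E_S|$$
bits, while item 1 has $M-|\mathcal E'|$ bits.

By (A.4), $\beta|U|>\gamma^3t>1/(4\gamma)\to\infty$. The inequalities of Chebyshev and Markov show that, with probability at least $1/2$, (A.7) holds together with
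$$|\mathcal E\cap U|\ge\gamma^3t/2,\qquad|(\Delta\cup\mathcal I)\cap E_S|+\#\{\text{spoiled pairs}\}\lesssim\gamma^4t .$$
Each listed pair costs $O(L)$ bits. For large $A$, the whole description therefore has at most $M-\gamma^3t/4$ bits.

Some fixed choice of $(S,\mathcal E)$ works for half of the graphs $H$ under consideration. Since $\gamma^3t>L^A/4$, their total number is at most $2^{M+2-\gamma^3t/4}\le n^{-4}2^M$.

*Step 3: the matching preserves copies.* At least $n^{-3}2^M/4$ graphs $H$ remain, each with $|U|\le\gamma t$. For each of them, extend $\mu$ to a bijection of $E$, which is still the identity outside $\mathcal I$, and put $\sigma_e=H_eG_{\mu(e)}$. We show that for some $H$,
$$(p+p^+)M\lesssim\gamma t.\tag{A.8}$$

The variables $a_v-1$ have mean 0 and modulus at most $1/\epsilon$. By convexity, replacing them in (4.1) with independent signs times $1/\epsilon$ can only increase $q$th moments. Since $q\le1/\epsilon$, Bonami's inequality and (T3) give, for a typical graph and any fixed $w$,
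$$\|\langle z_e^S-z_e,w\rangle\|_q\le\epsilon^{3m}\|w\| .$$
Take independent seeds $S_1,S_2$. Apply this bound to $G$ and $S_2$ with $w=z_e(H)$, and then to $H$ and $S_1$ with $w=z_f^{S_2}(G)$. By (2.1) and (T4), whp
$$|\langle z_e^{S_1}(H),z_f^{S_2}(G)\rangle-O(e,f)|\le0.01\quad\text{for all }e,f.\tag{A.9}$$

Now let $S=S_1\cup S_2$. With probability at least $1/2$, (A.9) holds together with the following:

- both $G$ and $H$ are stable outside $S$;
- $|(\Delta\cup\mathcal I)\cap E_S|\lesssim\epsilon t$;
- for each family, at least half of the unpreserved copies avoid $S$.

Here we used (T5) and Markov's inequality. Fix seeds that work for half of the remaining graphs, and let $H$ be uniform among those graphs.

The numbers $H_eG_f\langle z_e^{S_1}(H),z_f^{S_2}(G)\rangle$ depend only on the restrictions of $H$ and $G$ to $E_S$. If $e$ is matched, then by (A.9) the one of largest modulus in row $e$ occurs at $f=\mu(e)$ and has sign $\sigma_e$. So $(\mu,\sigma)$ is determined by $H|_{E_S}$, the set $\Delta\cap E_S$, and a list of the unmatched pairs with their images and signs.

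Let $J=E\setminus E_S$ and $J_0=\{e\in J:\mu(e)\in E_S\}$. Then $|J_0|\le|\mathcal I\cap E_S|\lesssim\epsilon t$. Choose a bijection $\bar\mu$ of $E$ that fixes each pair of $E_S$ and agrees with $\mu$ on $J\setminus J_0$. Put
$$\bar\sigma_e=H_eG_{\bar\mu(e)},\qquad\Theta=(H|_{E_S},\bar\mu,\bar\sigma).$$
Given $H|_{E_S}$, the variable $\Theta$ can be described by a number of bits that is $\lesssim\gamma t$. Since $\operatorname{Ent}(H)\ge M-3L-3$, the variable $X=H|_J$ satisfies the entropy assumption of Lemma 2 with $I\lesssim\gamma t$.

For $\omega\in\{-1,1\}^J$, let $H_\omega$ equal $\omega$ on $J$ and $H$ on $E_S$. Define $G_\omega$ by $(G_\omega)_{\bar\mu(e)}=\bar\sigma_e(H_\omega)_e$, and let
$$P_\Theta(\omega)=y(H_\omega)-y(G_\omega).$$
Then $P_\Theta(X)=0$ and $\lambda_\Theta(\omega)\le\Lambda(H_\omega)+\Lambda(G_\omega)$. Because $\bar\mu$ permutes $J$, resampling a uniform $j$-subset of the coordinates of $X$ resamples a uniform $j$-subset of $J$ in each of $H$ and $G$. Stability allows $\lambda=2L$, and Lemma 2 gives
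$$\mathbb E\bar P(\Theta)\lesssim\sqrt{\gamma t}.\tag{A.10}$$

Let $\phi$ be an unpreserved copy of type $R$ that avoids $S$ and has no edge in $J_0$. Consider the monomial $\prod_{e\in E_\phi}\omega_e$, which has the full degree $d$. In coordinate $R$ of $y(H_\omega)$ its coefficient is $\kappa$. In coordinate $R$ of $y(G_\omega)$ its coefficient is $\kappa\prod_{e\in E_\phi}\sigma_e$ if $\mu(E_\phi)$ is the edge set of a copy of type $R$, and 0 otherwise. As $\phi$ is unpreserved, the two coefficients differ by at least $\kappa$.

There are $\kappa^{-2}M/d$ copies in all, and $\kappa^{-2}$ through each pair. Parseval's identity therefore gives
$$\bar P(\Theta)^2\ge\frac{pM}{2d}-|J_0| .$$
With (A.10), this yields $\mathbb E\sqrt{pM}\lesssim\sqrt{\gamma t}$. The same argument with $y^+$ in place of $y$ yields $\mathbb E\sqrt{p^+M}\lesssim\sqrt{\gamma t}$. Hence (A.8) holds for some $H$.

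*Step 4: a nearer rival.* For this $H$, Lemma 3 gives a permutation $\pi$ such that $H_e=\sigma_eG_{\mu(e)}=G_{\pi(e)}$ outside a set of pairs of size $\lesssim\gamma t$. For large $A$ this size is less than $t$. The graph $e\mapsto G_{\pi(e)}$ is isomorphic to $G$, so it is a rival of $H$ at distance less than $t$. This contradicts the definition of $\mathcal B_t$. ∎

**Proof of Theorem 3.** For (a), take the largest admissible $k$. By (2.2), $g_k\le n^22^{-k/20}$. The number of $k$-decks is then at most $n^{kg_k}=2^{o(n^2)}$. So at most $n!\,2^{o(n^2)}=o(2^M)$ graphs on $V$ are reconstructible.

For (c), use the list $\mathcal F\cup\mathcal F^+$. Each isomorphism class contains at most $n!$ graphs, so by Proposition 2 there are at least $(1-o(1))2^M/n!$ typical classes. Since $g_n=(1+o(1))2^M/n!$, there are $o(2^M/n!)$ atypical classes.

Suppose that a typical class has no rival but shares its signed counts with another class. That other class is atypical. Distinct typical classes without rivals have distinct counts, so they are paired in this way with distinct atypical classes. They therefore contain $o(2^M)$ graphs in all. The atypical graphs number $o(2^M)$ by Proposition 2, and the graphs with a rival number $o(2^M)$ by Theorem 4. This proves (c).

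Part (b) follows, because for $k\ge m$ the $k$-deck determines the signed counts. ∎
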